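\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumptions}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Elementary asymptotics for infinite systems]{An elementary approach to asymptotics for infinite systems of differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Paunonen and Seifert on convergence and rates of convergence for infinite chains of coupled differential equations in $\ell^p$, $1\le p\le\infty$. The proof follows one eigenvalue of a matrix-valued Fourier symbol, and it needs no Tauberian, ergodic or interpolation theorem. It also removes the logarithmic factors from the original rates for every $p$, as Paunonen and Seifert conjectured, and determines when the underlying semigroup is uniformly bounded.
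\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long-time behaviour of the system
\begin{equation}\label{eq:sys}
\dot x_k(t)=A_0x_k(t)+A_1x_{k-1}(t),\quad k\in\ZZ,\ t\ge0,
\end{equation}
where $A_0$ and $A_1$ are complex $m\times m$ matrices. Examples include the robot rendezvous problem \cite{FF} and models of vehicle platoons. Let $X=\ell^p(\CC^m)$, where $1\le p\le\infty$, let $S(x_k)=(x_{k-1})$ be the right shift, and let matrices act on sequences term by term. The solution of \eqref{eq:sys} with initial value $x_0\in X$ is then
\[
x(t)=T(t)x_0,\quad\text{where}\quad T(t)=e^{tA}\quad\text{and}\quad A=A_0+SA_1.
\]

Paunonen and Seifert \cite{PS17} studied systems which have a \emph{characteristic function} $\phi$, in the sense recalled in Section~\ref{sec:spec}. Their main result \cite[Theorem~4.3]{PS17} uses Ces\`aro means of the initial value to decide which solutions converge. It also shows that the derivative of every solution decays like
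\begin{equation}\label{eq:old}
O\bigg(\bigg(\frac{(\log t)^{|1-2/p|}}{t}\bigg)^{1/n}\bigg),\quad t\to\infty,
\end{equation}
for an even integer $n=n_\phi$, and that the solution approaches its limit at this rate if the means converge fast enough. Their proof begins with the spectrum and resolvent of $A$ on $X$. It then combines the Katznelson--Tzafriri theorem, the mean ergodic theorem, a theorem of Lin and Sine \cite{LS}, quantified Tauberian theorems for Banach spaces \cite{CS} and Hilbert spaces \cite{BCT}, and Riesz--Thorin interpolation. They conjectured that the logarithm is unnecessary \cite[Remark~4.14(b)]{PS17}, and later confirmed this in special cases with $n=2$ by means of a theorem of Dungey \cite{Dun}; see \cite{PS18,PS20}. We know of no other proof of the general theorem, nor of an earlier proof of the full conjecture.

We prove the whole theorem, under the same hypotheses and with $O(t^{-1/n})$ in place of \eqref{eq:old}, without using any of these results. Up to exponentially small terms, the Fourier symbol of $T(t)$ is governed by a single eigenvalue $\mu(\theta)$. For $p=2$ this gives $\|AT(t)\|=O(t^{-1/n})$ at once. For $p\ne2$, boundedness of $T$ forces $\mu$ to be linear up to $O(\theta^n)$, and the same estimate follows from the Cauchy--Schwarz inequality and Parseval's identity. The rest of the theorem comes from a telescoping sum.

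The Fourier method is borrowed from the stability theory of difference schemes. Our condition on $\mu$ is the continuous-time counterpart of Thom\'ee's criterion for boundedness of scalar convolution powers \cite{Tho}; see \cite{BT} for general $p$ and \cite[Section~2]{DS} for a modern account. The use of the Carlson--Beurling argument for upper bounds and of van der Corput's lemma for lower bounds is classical in that theory \cite{BT,BTW}, and we prove what we need of both. For systems such as \eqref{eq:sys} with $p=2$, Fourier methods appear in \cite{CIZ}. From \cite{PS17} we take, in adapted form and with proofs, the resolvent formula \eqref{eq:res}, the factorisation of $A$ in \eqref{eq:Q} and the description of $\Ker A$.

Section~\ref{sec:spec} isolates the eigenvalue $\mu$, and Section~\ref{sec:bound} shows that boundedness of $T$ implies the estimate for $AT(t)$. The main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:asymp}. Section~\ref{sec:concl} contains some closing comments.

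As for notation, $\CC^m$ carries the Euclidean norm, $\CC_-$ is the open left half-plane and $R(\lambda,B)=(\lambda-B)^{-1}$. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ depending only on $A_0$, $A_1$ and $p$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The letter $c$ denotes a positive constant of the same kind, which may decrease from line to line. The Fourier transform of a sequence is $\hat f(\theta)=\sum_kf_ke^{-ik\theta}$. A smooth matrix-valued function $F(\theta)=\sum_kF_ke^{-ik\theta}$ is called the \emph{symbol} of the operator $\sum_kF_kS^k$. The norm of this operator on $X$ is at most $\sum_k\|F_k\|$, and for $p=2$ it is at most $\sup_\theta\|F(\theta)\|$ by Parseval's identity.

\section{Spectral theory}\label{sec:spec}

Our hypotheses are those of \cite{PS17}, with the same labels.

\begin{ass}
Let $R_\lambda=R(\lambda,A_0)$. We consider the following conditions.
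\begin{itemize}
\item[(A1)] $A_1\ne0$.
\item[(A2)] There is a scalar function $\phi$ with $A_1R_\lambda A_1=\phi(\lambda)A_1$ for $\lambda\notin\sigma(A_0)$.
\item[(A3)] $\sigma(A_0)\subset\CC_-$.
\item[(A4)] The set $\Omega_\phi=\{\lambda\notin\sigma(A_0):|\phi(\lambda)|=1\}$ satisfies $0\in\Omega_\phi\subset\CC_-\cup\{0\}$, and $\phi'(0)\ne0$.
\item[(A5)] $\sup_{t\ge0}\|T(t)\|<\infty$ on the given space $X$.
\end{itemize}
\end{ass}

Conditions (A1)--(A4) are in force throughout. By (A1) and (A2), $\phi$ is rational and vanishes at infinity, so (A3) and (A4) give $|\phi(is)|<1$ for real $s\ne0$. Near $s=0$ the function $1-|\phi(is)|$ is real-analytic, and hence
\begin{equation}\label{eq:n}
1-|\phi(is)|\asymp s^n,\quad s\to0,
\end{equation}
for an even integer $n\ge2$. This is the \emph{resolvent growth parameter} $n_\phi$ of \cite{PS17}.

Conjugating $A$ by the isometry $(x_k)\mapsto(\phi(0)^kx_k)$ divides both $A_1$ and $\phi$ by $\phi(0)$. This preserves the assumptions, the integer $n$ and the norms of $T(t)$ and $AT(t)$. In this section and the next we therefore assume that $\phi(0)=1$.

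The symbol of $A$ is $a(\theta)=A_0+e^{-i\theta}A_1$, and the exponential series shows that the symbol of $T(t)$ is $e^{ta(\theta)}$. The following result is all the spectral information we need. Primes on functions of $\theta$ denote derivatives in $\theta$.

\begin{prp}\label{prp:spec}
There exist $\delta\in(0,\pi)$ and real-analytic functions $\mu$ and $P$ on $[-\delta,\delta]$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] $P(\theta)$ is a non-zero projection on $\CC^m$ and $a(\theta)P(\theta)=\mu(\theta)P(\theta)$.
\item[\textup{(b)}] $\mu(0)=0$, $\mu'(0)=-iv$ for some real $v\ne0$, and $-\re\mu(\theta)\asymp\theta^n$.
\item[\textup{(c)}] For $t\ge0$ we have
\[
e^{ta(\theta)}=\begin{cases}e^{t\mu(\theta)}P(\theta)+E_t(\theta),&|\theta|<\delta,\\ E_t(\theta),&\delta\le|\theta|\le\pi,\end{cases}
\]
where $\|E_t(\theta)\|+\|E_t'(\theta)\|\lesssim e^{-ct}$ in each of the two regions.
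\end{enumerate}
\end{prp}

\begin{proof}
Multiplying by $\lambda-a(\theta)$ and using (A2), we see that
\begin{equation}\label{eq:res}
R(\lambda,a(\theta))=R_\lambda+\frac{R_\lambda A_1R_\lambda}{e^{i\theta}-\phi(\lambda)}
\end{equation}
whenever $\lambda\notin\sigma(A_0)$ and $\phi(\lambda)\ne e^{i\theta}$. By (A3) and (A4), the eigenvalues of $a(\theta)$ therefore lie in $\CC_-\cup\{0\}$, and they lie in $\CC_-$ if $0<|\theta|\le\pi$.

Since $\phi'(0)\ne0$, there is a disc $D$ centred at $0$ and disjoint from $\sigma(A_0)$ on which $\phi$ is injective. For small $\theta$ let $\mu(\theta)=(\phi|_D)^{-1}(e^{i\theta})$. The only singularity of \eqref{eq:res} in $D$ is a simple pole at $\mu=\mu(\theta)$, with residue
\[
P(\theta)=-\phi'(\mu)^{-1}R_\mu A_1R_\mu\ne0.
\]
The residue of a resolvent at a simple pole is a projection onto the corresponding eigenspace, so (a) holds.

As $|\phi(is)|=1-s\im\phi'(0)+O(s^2)$ has a maximum at $s=0$, the number $\phi'(0)$ is real. Thus $\mu'(0)=i/\phi'(0)$ has the required form. Write $\mu=\alpha+i\beta$ with $\alpha$ and $\beta$ real, so that $\alpha\le0$ and $|\beta|\asymp|\theta|$ near $0$. The mean value theorem on the segment from $i\beta$ to $\mu$ gives
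\[
1-|\phi(i\beta)|=|\phi(\alpha+i\beta)|-|\phi(i\beta)|=(\phi'(0)+o(1))\,\alpha,\quad\theta\to0.
\]
Hence $-\alpha\asymp\theta^n$ by \eqref{eq:n}, and (b) holds if $\delta$ is small.

Given $\theta_0\in[-\pi,\pi]$, choose a circle $\Gamma\subset\CC_-$ enclosing the non-zero eigenvalues of $a(\theta_0)$. The integral
\[
\frac1{2\pi i}\oint_\Gamma e^{t\lambda}R(\lambda,a(\theta))\,\dd\lambda
\]
and its derivative in $\theta$ decay exponentially in $t$, uniformly for $\theta$ near $\theta_0$. For such $\theta$, continuity of eigenvalues shows that $\Gamma$ encloses every eigenvalue of $a(\theta)$ if $\theta_0\ne0$, and every eigenvalue except $\mu(\theta)$ if $\theta_0=0$. The integral equals $e^{ta(\theta)}$ in the first case and $e^{ta(\theta)}-e^{t\mu(\theta)}P(\theta)$ in the second. We obtain (c) by taking $\delta$ small and using compactness of $\{\delta\le|\theta|\le\pi\}$.
\end{proof}

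\section{Uniform boundedness of the semigroup}\label{sec:bound}

The next theorem expresses (A5) in terms of $\mu=\alpha+i\beta$, and it supplies the estimate behind all our rates of convergence.

\begin{thm}\label{thm:bound}
Let $1\le p\le\infty$. Then \textup{(A5)} holds if and only if $p=2$ or
\begin{equation}\label{eq:flat}
\mu'(\theta)=-iv+O(|\theta|^{n-1}),\quad\theta\to0.
\end{equation}
Whenever \textup{(A5)} holds we have
\begin{equation}\label{eq:key}
\|AT(t)\|\lesssim t^{-1/n},\quad t\ge1.
\end{equation}
\end{thm}

We use the simplest case of van der Corput's lemma, and recall its usual proof.

\begin{lem}\label{lem:vdc}
If $\psi$ is a real $C^2$ function on a compact interval $J$ and $|\psi''|\ge\rho^2$ on $J$, where $\rho>0$, then $|\int_Je^{i\psi}|\le8/\rho$.
\end{lem}

\begin{proof}
The set where $|\psi'|\le\rho$ is empty or an interval of length at most $2/\rho$. At most two intervals remain. On each of them $1/\psi'$ is monotone and of constant sign, so integration by parts bounds the integral there by $2/\rho+\int|(1/\psi')'|\le3/\rho$.
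\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Throughout the proof $t\ge1$ and $r=t^{-1/n}$.

\emph{Sufficiency and decay.} For $j\in\{0,1\}$ let $F=a^je^{ta}$ be the symbol of $A^jT(t)$. We show that $\|A^jT(t)\|\lesssim r^j$. Since $t\theta^n=(\theta/r)^n$, a power of $|\theta|$ multiplying $e^{-ct\theta^n}$ may be replaced by the same power of $r$, at the cost of a constant factor and a smaller $c$. Similarly $t\|E_t\|+\|E_t'\|\lesssim re^{-ct\theta^n}$ for $|\theta|\le\pi$, so the terms involving $E_t$ satisfy both of the estimates \eqref{eq:F} and \eqref{eq:F'} below. As $|\mu(\theta)|\lesssim|\theta|$, Proposition~\ref{prp:spec} gives
\begin{equation}\label{eq:F}
\|F(\theta)\|\lesssim r^je^{-ct\theta^n},\quad|\theta|\le\pi.
\end{equation}
This settles the case $p=2$. Now let $p$ be arbitrary and assume \eqref{eq:flat}. In the identity
\[
\Big(\frac{\dd}{\dd\theta}+ivt\Big)\big(\mu^je^{t\mu}P\big)=e^{t\mu}\big[(\mu^jP)'+t(\mu'+iv)\mu^jP\big]
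\]
the square bracket is $O(1+t|\theta|^{n-1+j})$. Since $tr^{n-1+j}=r^{j-1}\ge1$, it follows that
\begin{equation}\label{eq:F'}
\|F'(\theta)+ivtF(\theta)\|\lesssim r^{j-1}e^{-ct\theta^n},\quad|\theta|\le\pi.
\end{equation}
The Fourier coefficients of $F'+ivtF$ are $-i(k-vt)F_k$, and the weights $w_k=1+r^2(k-vt)^2$ satisfy $\sum_kw_k^{-1}\lesssim r^{-1}$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{align*}
\Big(\sum_k\|F_k\|\Big)^2&\lesssim\frac1r\sum_kw_k\|F_k\|^2
\lesssim\frac1r\int_{-\pi}^\pi\big(\|F\|^2+r^2\|F'+ivtF\|^2\big)\,\dd\theta\\
&\lesssim r^{2j-1}\int_\RR e^{-ct\theta^n}\,\dd\theta\lesssim r^{2j}.
\end{align*}
Thus $\|A^jT(t)\|\lesssim r^j$, which gives (A5) and \eqref{eq:key}.

\emph{Necessity.} Suppose that $p\ne2$, that (A5) holds and that \eqref{eq:flat} fails. Analyticity gives $\alpha'(\theta)=O(|\theta|^{n-1})$, so $\beta''$ is not $O(|\theta|^{n-2})$. As $\beta$ too is analytic, $|\beta''(\theta)|\gtrsim\theta^{n-3}$ for small $\theta>0$. Hence $t|\beta''|\gtrsim r^{-3}$ on $[r,2r]$ when $t$ is large. For such $t$ define scalar sequences $f$, $g$, $h$ by
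\[
f_k=\begin{cases}1,&0\le k\le1/(2r),\\0,&\text{otherwise},\end{cases}\qquad
g_k=\frac1{2\pi}\int_r^{2r}e^{i(k\theta-t\beta(\theta))}\,\dd\theta,\qquad\hat h=\tr e^{ta}.
\]
On $[r,2r]$ we have $e^{t\alpha}\gtrsim1$, $\tr P\ge1$ and $\re\hat f\ge(\cos1)/(2r)$, while $|\hat f|\lesssim1/r$. By Proposition~\ref{prp:spec}(c), for large $t$,
\begin{equation}\label{eq:lower}
\re\,(h*f*g)_0=\frac1{2\pi}\int_r^{2r}e^{t\alpha}(\tr P)\re\hat f\,\dd\theta+O(e^{-ct})\gtrsim1.
\end{equation}

For an upper bound, let $q\in(2,\infty]$ be the larger and $q'$ the smaller of $p$ and its H\"older conjugate. Parseval's identity gives $\|g\|_2\le r^{1/2}$, and Lemma~\ref{lem:vdc} gives $\|g\|_\infty\lesssim r^{3/2}$. Therefore
\[
\|g\|_q\le\|g\|_2^{2/q}\|g\|_\infty^{1-2/q}\lesssim r^{3/2-2/q},\qquad\|f\|_{q'}\lesssim r^{1/q-1}.
\]
Regard $T(t)$ as an $m\times m$ matrix of operators on $\ell^p(\CC)$. Convolution with $h$ is the sum of its diagonal entries, and so has norm at most $m\|T(t)\|$. We apply this bound to $f$ if $p=q'$ and to $g$ if $p=q$. In both cases H\"older's inequality yields
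\[
|(h*f*g)_0|\le m\|T(t)\|\,\|f\|_{q'}\|g\|_q\lesssim r^{1/2-1/q}.
\]
Since $q>2$, this contradicts \eqref{eq:lower} as $t\to\infty$.
\end{proof}

\begin{rem}\label{rem:phi}
We have $\mu(\theta)=G(i\theta)$, where $G$ is the local inverse of $\log(\phi/\phi(0))$ at $0$. An invertible power series is linear up to an error of order $n$ exactly when its inverse is. Thus \eqref{eq:flat} says that the Taylor coefficients of $\log(\phi/\phi(0))$ at $0$ of orders $2,\dots,n-1$ vanish. In particular, (A5) is automatic when $n=2$.
\end{rem}

\section{Asymptotic behaviour}\label{sec:asymp}

We no longer assume that $\phi(0)=1$, and we write $\omega=\phi(0)$. Estimate \eqref{eq:key} is unaffected. Let
\[
M=A_1A_0^{-1}\quad\text{and}\quad C_N=\frac1N\sum_{k=1}^N\omega^kS^kM,\quad N\in\NN,
\]
so that $\|C_N\|\le\|M\|$. The derivative of (A2) at $\lambda=0$ reads $MA_0^{-1}A_1=-\phi'(0)A_1$. Hence $M$ maps $V=\Ran(A_0^{-1}A_1)$ onto $\Ran A_1$, and it does so bijectively because the two spaces have the same dimension. Let $L\colon\Ran A_1\to V$ be the inverse map, and let $Y$ be the set of $x_0\in X$ for which $x(t)$ converges in $X$ as $t\to\infty$.

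Here is \cite[Theorem~4.3]{PS17} with the logarithms removed.

\begin{thm}\label{thm:main}
Suppose that $1\le p\le\infty$, $m\in\NN$ and that \textup{(A1)--(A5)} are satisfied. Let $n=n_\phi$ and $x_0\in X$.
\begin{enumerate}
\item[\textup{(a)}] The equality $Y=X$ holds precisely when $1<p<\infty$.
\begin{enumerate}
\item[\textup{(i)}] For $1<p<\infty$, every solution tends to $0$.
\item[\textup{(ii)}] For $p=1$, we have $x_0\in Y$ if and only if $\|C_Nx_0\|\to0$ as $N\to\infty$. The solution then tends to $0$.
\item[\textup{(iii)}] For $p=\infty$, we have $x_0\in Y$ if and only if $\|C_Nx_0-y\|\to0$ as $N\to\infty$ for some $y=(\omega^ky_0)_{k\in\ZZ}$ with $y_0\in\Ran A_1$. The solution then tends to $z=(\omega^kLy_0)_{k\in\ZZ}$.
\end{enumerate}
\item[\textup{(b)}] The following rates hold as $t\to\infty$.
\begin{enumerate}
\item[\textup{(i)}] If $p<\infty$ and $\|C_Nx_0\|=O(N^{-1})$, then $\|x(t)\|=O(t^{-1/n})$.
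\item[\textup{(ii)}] If $p=\infty$ and $\|C_Nx_0-y\|=O(N^{-1})$, with $y$ and $z$ as in \textup{(a)(iii)}, then $\|x(t)-z\|=O(t^{-1/n})$.
\end{enumerate}
\item[\textup{(c)}] Every solution satisfies $\|\dot x(t)\|=O(t^{-1/n})$ as $t\to\infty$.
\end{enumerate}
\end{thm}

We first treat solutions which tend to zero.

\begin{prp}\label{prp:means}
Assume \textup{(A1)--(A5)} and let $u\in X$. Then $T(t)u\to0$ as $t\to\infty$ if and only if $C_Nu\to0$ as $N\to\infty$. If $\|C_Nu\|=O(N^{-1})$, then $\|T(t)u\|=O(t^{-1/n})$.
\end{prp}

\begin{proof}
Let $Q=-SM$. Taking $\lambda=0$ in (A2) gives $M^2=-\omega M$, so $Q^k=-\omega^{k-1}S^kM$ for $k\ge1$. Thus
\begin{equation}\label{eq:Q}
A=(I-Q)A_0\quad\text{and}\quad C_N=-\frac\omega N\sum_{k=1}^NQ^k.
\end{equation}
Average the telescoping identity
\[
u=Q^ku+AA_0^{-1}(u+Qu+\dots+Q^{k-1}u)
\]
over $1\le k\le N$ and apply $T(t)$. By (A5) and \eqref{eq:key},
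\[
\|T(t)u\|\lesssim\|C_Nu\|+t^{-1/n}\Big(\|u\|+\max_{1\le k\le N}k\|C_ku\|\Big),\quad t\ge1,\ N\in\NN.
\]
If $C_Nu\to0$, we let first $t\to\infty$ and then $N\to\infty$ to see that $T(t)u\to0$. If $\|C_Nu\|=O(N^{-1})$, we let $N\to\infty$ with $t$ fixed to obtain the rate.

For the converse, \eqref{eq:Q} shows that $\|C_NA\|\le2\|M\|\|A_0\|/N$. Since $u=T(t)u-A\int_0^tT(s)u\,\dd s$, it follows that
\[
\limsup_{N\to\infty}\|C_Nu\|\le\|M\|\,\|T(t)u\|,\quad t\ge0.
\]
Hence $T(t)u\to0$ implies $C_Nu\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (c) is immediate from \eqref{eq:key}. The limit of a convergent solution is fixed by every $T(t)$, and so belongs to $\Ker A$. Moreover, $x(t)-z=T(t)(x_0-z)$ for all $z\in\Ker A$. Now $Az=0$ means that $z_k=-A_0^{-1}A_1z_{k-1}$ for all $k\in\ZZ$, and by (A2) the matrix $-A_0^{-1}A_1$ acts on its range $V$ as multiplication by $\omega$. Hence $\Ker A$ consists of those sequences
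\[
z=(\omega^kLy_0)_{k\in\ZZ},\quad y_0\in\Ran A_1,
\]
which lie in $X$. All of them do if $p=\infty$, and only $z=0$ does if $p<\infty$. For such $z$ the sequence $y=Mz=(\omega^ky_0)$ is fixed by $\omega S$, so $C_N(x_0-z)=C_Nx_0-y$. Proposition~\ref{prp:means} with $u=x_0-z$ now gives (a)(ii), (a)(iii) and (b).

If $u$ has just one non-zero term, then $\|C_Nu\|=N^{1/p-1}\|Mu\|$. For $1<p<\infty$ such sequences span a dense subspace, so $C_Nu\to0$ for all $u\in X$, and (a)(i) follows. For $p=1$ the same formula shows that $Y\ne X$, because $M\ne0$. For $p=\infty$, choose $\xi\in\CC^m$ with $M\xi\ne0$, and let $u_k=\omega^k\xi$ for $k\ge0$ and $u_k=0$ for $k<0$. The $k$-th term of $C_Nu$ is $0$ for $k\le0$ and $\omega^kM\xi$ for $k\ge N$. Thus $C_Nu$ is at distance at least $\|M\xi\|/2$ from every sequence $(\omega^ky_0)$, and $u\notin Y$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(a)] The rates are optimal. To see this, normalise so that $\phi(0)=1$. If $0\ne\xi\in\Ran P(\theta)$, then the sequence $(e^{ik\theta}\xi)$, or its truncations when $p<\infty$, shows that $\mu(\theta)\in\sigma(A)$. With $\theta=t^{-1/n}$ we obtain
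\[
\|AT(t)\|\ge|\mu(\theta)|e^{t\alpha(\theta)}\gtrsim t^{-1/n}
\]
for large $t$. Every $x_0\in\Ran A$ satisfies $\|C_Nx_0\|=O(N^{-1})$, so by the uniform boundedness principle no positive function which is $o(t^{-1/n})$ can replace $t^{-1/n}$ in (b) or (c).
\item[(b)] We have used (A5) only for the given $p$, whereas the interpolation in \cite{PS17} uses bounds on $\ell^1$ or $\ell^\infty$. By Theorem~\ref{thm:bound}, boundedness of $T$ for one $p\ne2$ does imply boundedness for all $p$.
\end{enumerate}
\end{rem}

\begin{ex}
The robot and platoon systems in \cite[Theorems~5.1 and~6.1]{PS17} have $\phi(\lambda)=\zeta^k(\lambda+\zeta)^{-k}$ with $\zeta>0$ and $k\in\{1,3\}$. Here $n=2$, so (A5) holds for all $p$ and we recover the rate $t^{-1/2}$ of \cite{PS17,PS18}. For examples with $n=4$, note that the matrices
\[
A_0=\begin{pmatrix}0&1\\-d_0&-d_1\end{pmatrix},\qquad A_1=\begin{pmatrix}0&0\\b_0&b_1\end{pmatrix}
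\]
have characteristic function $(b_0+b_1\lambda)/(\lambda^2+d_1\lambda+d_0)$, and consider
\[
\phi_1(\lambda)=\frac{6-2\lambda}{\lambda^2+4\lambda+6},\qquad\phi_2(\lambda)=\frac2{\lambda^2+2\lambda+2}.
\]
We have $|\phi_1(is)|^{-2}=1+s^4/(36+4s^2)$ and $|\phi_2(is)|^{-2}=1+s^4/4$. By the maximum principle both systems satisfy (A1)--(A4), with $n=4$. Moreover,
\[
\log\phi_1(\lambda)=-\lambda+O(\lambda^4),\qquad\log\phi_2(\lambda)=-\lambda+\lambda^3/6+O(\lambda^4).
\]
By Remark~\ref{rem:phi}, the first system satisfies (A5) for every $p$ and the second only for $p=2$. In these cases Theorem~\ref{thm:main} gives the sharp rate $t^{-1/4}$.
\end{ex}

\section{Conclusion}\label{sec:concl}

Under (A1)--(A4), one eigenvalue of the symbol determines both the boundedness of the semigroup and its rate of decay. The real part of this eigenvalue fixes the rate, and the imaginary part then decides whether the semigroup is bounded for $p\ne2$. The proof of Theorem~\ref{thm:bound} uses the system only through Proposition~\ref{prp:spec}. It therefore applies also when each subsystem is coupled to finitely many others, provided that the symbol has the properties listed there. The description of convergent solutions in that setting would require a substitute for the factorisation \eqref{eq:Q}, and we have not pursued this.

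\end{document}
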